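# Derivative-free Kalman-Langevin dynamics: exponential convergence, numerical approximation and optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian inverse problems, Kalman-Langevin dynamics is often run without derivatives, with the Jacobian of the forward map replaced by a regression over the ensemble. The existing convergence theory assumes exact gradients or a linear forward map. We treat the derivative-free particle system for forward maps that may be far from linear. Let $d$ be the dimension, and let $\tau$ be the curvature of the forward map on the scale of the posterior, so that $\tau$ is proportional to the noise level. With a constant multiple of $d$ particles and sufficiently small $\tau$, the ensemble converges exponentially to within distance $O(\tau d)$ of an independent posterior sample. Under a monotonicity condition, this holds from every non-degenerate initial ensemble and uniformly in time. A tamed scheme reaches the same accuracy with logarithmically many forward evaluations per particle. Finally, every derivative-free algorithm needs $\min(\tau^2d^2,d)$ evaluations per sample, up to logarithms. Thus ensemble Kalman sampling is accurate essentially whenever any derivative-free method of comparable cost can be.

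## 1 Introduction

The solution of a Bayesian inverse problem with Gaussian noise is a measure of the form
$$
\pi(dx)\propto e^{-U(x)}dx,\qquad U=\tfrac12|\Phi|^2,\qquad \Phi:\mathbb R^d\to\mathbb R^K. \tag{1.1}
$$
For data $y=G(x)+\sigma\xi$ and prior $\mathcal N(0,\Gamma_0)$, one takes $\Phi(x)=\big((G(x)-y)/\sigma,\ \Gamma_0^{-1/2}x\big)$. The forward map $G$ is often a simulator that can be evaluated but not differentiated.

Kalman-Langevin dynamics [GHLS20, GNR20] samples (1.1) with particles $X^1,\dots,X^N$. Write $\langle\cdot\rangle$ for the average over the particles, and put
$$
m=\langle X\rangle,\qquad e^i=X^i-m,\qquad Q=[e^1,\dots,e^N],\qquad \Sigma=\langle ee^\top\rangle .
$$
The gradient version has drift $-\Sigma\, D\Phi(X^i)^\top\Phi(X^i)$. The derivative-free version, also called the ensemble Kalman sampler, replaces every Jacobian by one regression matrix:
$$
dX^i=-\Sigma A^\top\Phi(X^i)\,dt+\frac{d+1}{N}e^i\,dt+\sqrt{\frac2N}\,Q\,dB^i,\qquad A=\langle\Phi(X)e^\top\rangle\Sigma^{-1}. \tag{1.2}
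$$
The $B^i$ are independent $N$-dimensional Brownian motions, and the middle term is the finite-ensemble correction of [GNR20]. The system is affine invariant and uses only the values $\Phi(X^j)$.

Much is known about the gradient version. The Gaussian case is treated in [GHLS20, CV21, DL21], and propagation of chaos in [Vae24]. Ringh and Sharma [RS25] proved exponential convergence of the mean-field equation for Lipschitz perturbations of quadratic potentials. Tan and Chen proved geometric ergodicity of the particle system [TC26a] and affine invariant mean-field rates [TC26b].

These results cover (1.2) only when $\Phi$ is affine. For other maps, $\pi^{\otimes N}$ is in general not invariant and the gradient flow structure is lost. Moreover, $A$ can be far from every Jacobian when the ensemble is wide or flat. It is suggested in [RS25] that the derivative-free dynamics should produce a Laplace approximation. Determining when ensemble Kalman methods approximate a nonlinear posterior is listed as an open problem in [CRS25].

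The closest nonlinear results concern other methods. They cover ensemble Kalman inversion as an optimizer [CT22, Wei22], the moments at a fixed point of a Gaussian iteration [HH21], a modified multiscale sampler [PSV22], and the mean-field filter near the Gaussian case [CHSV24]. The variant in [RS25, Remark 3.1] regresses $U$ in place of $\Phi$. It gives all particles the same drift, so its covariance grows exponentially in expectation. We therefore work with (1.2).

Our contributions are as follows. The parameter $\tau$ is defined in Assumption 2.1 and is proportional to $\sigma$.

1. We prove that (1.2) converges exponentially to within $O(\tau d)$ of $\pi^{\otimes N}$ (Theorem 2.1). This means that, on average, all but a fraction $O(\tau d)$ of the particles can be coupled to coincide with independent posterior samples. The rate does not depend on $d$, $N$, the noise level or linear changes of variables, and $U$ need not be convex. To our knowledge, this is the first long-time convergence and accuracy theorem for (1.2) with a nonlinear forward map.
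2. We obtain the same accuracy for a tamed scheme whose step size does not depend on $d$, $N$ or $\tau$ (Theorem 3.1).
3. We prove that any algorithm that accesses $\Phi$ only through its values needs about $N\min(\tau^2d^2,d)$ evaluations to produce $N$ samples (Theorem 4.1). Hence no other derivative-free method of polylogarithmic cost per particle can go beyond $\tau d\approx1$, up to logarithms.

With $n=\sigma^{-2}$, the condition $\tau d\ll1$ reads $d^2\ll n$. This is the known threshold for the Laplace approximation [KGB22, Kat23]. Our statement for arbitrary initial ensembles and all times requires $\tau^2d^2N$ to be small. For larger $N$, we treat narrow initial ensembles at arbitrary locations, over exponentially long times.

Sections 2, 3 and 4 contain the three results in this order.

**Notation.** We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for operator norms, and $\mathrm H(\cdot\,|\,\cdot)$ for relative entropy. We put $P=\Sigma^{-1}$, $J=D\Phi$ and $\bar\Phi=\langle\Phi(X)\rangle$. The variance over the particles is $\mathrm{Var}_N$, and $d\theta$ is the uniform probability measure on the unit sphere. The generator of (1.2) is $\mathcal L$, and $\Gamma(F)$ is the rate of quadratic variation of $F(X(t))$. Constants $c,C>0$ may change from line to line and, unless stated otherwise, depend only on the parameter $\kappa$ below. The constants $c_0$ (small) and $C_0$ (large) are chosen last.

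## 2 Exponential convergence of the derivative-free dynamics

By affine invariance, the assumptions need only hold in some affine coordinates, which the algorithm does not have to know. We work in those coordinates.

**Assumption 2.1.** The map $\Phi$ is $C^2$. Put $\Psi=\Phi-\Phi(0)$ and $\psi=\Phi(0)\cdot\Phi$. There are $\kappa\ge1$ and $\tau>0$ such that, for all $x,v$:

- (i) $|v|\le|J(x)v|\le\kappa|v|$ and $\|D^2\Phi(x)\|\le\tau$;
- (ii) $|J(x)^\top\Psi(x)|\ge|x|$;
- (iii) $\nabla\psi(0)=0$ and $\|\nabla^2\psi(x)\|\le\tau\sqrt d$.

Condition (ii) excludes spurious critical points of the noise-free misfit. Condition (iii) holds if the origin minimizes $U$ and $|\Phi(0)|\le\sqrt d$. For wide ensembles we also use a form of monotonicity.

**Assumption 2.2.** For every $x$ there is a $K\times d$ matrix $B$ with $\|B\|\le\kappa$ such that
$$B(z-x)\cdot(\Phi(z)-\Phi(x))\ge|z-x|^2\quad\text{for all }z.$$

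**Remark 2.1.** Let $\Phi(u)=(G(u)-y)/\sigma$, where $DG$ has singular values in $[1,\kappa]$ and $\|D^2G\|\le M$. Use the coordinates $x=(u-u_*)/\sigma$, where $u_*$ minimizes $U$. Then (i) holds with $\tau=M\sigma$.

If $K=d$, then (ii) and (iii) follow from Hadamard's global inverse theorem. For general $K$, the weak tangential cone condition (cf. [Sch95])
$$DG(u)(v-u)\cdot(G(v)-G(u))\ge|v-u|^2$$
gives (ii) and Assumption 2.2, and it is preserved when a Gaussian prior is appended. Condition (iii) then holds with $\tau=M\sigma\max\big(1,|G(u_*)-y|/(\sigma\sqrt d)\big)$. Neither $M$ nor $\kappa-1$ has to be small.

We compare laws of ensembles in the distance
$$
\bar d(\mu,\nu)=\inf\frac1N\sum_{i=1}^N\mathbb P(X^i\ne Y^i),
$$
where the infimum is over couplings of $\mu$ and $\nu$. For exchangeable laws it dominates the total variation distance between one-particle marginals. By Kantorovich duality it is a norm of $\mu-\nu$. Marton's inequality [Mar86] states that
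$$
\bar d(\nu,\gamma^{\otimes N})\le\sqrt{\mathrm H(\nu\,|\,\gamma^{\otimes N})/(2N)} \tag{2.1}
$$
for every probability measure $\gamma$. We also use the affine invariant quantities $\ell^i=e^i\cdot Pe^i$.

**Theorem 2.1.** *Let Assumption 2.1 hold. Start (1.2) from a deterministic ensemble with mean $m_0$ and invertible covariance $\Sigma_0$, and put*
$$
t_0=Cd\log\big(1+\operatorname{tr}\Sigma_0/d^2\big)+C\log\big(1+d+|m_0|+\|\Sigma_0^{-1}\|\big).
$$

*(a) Suppose that Assumption 2.2 holds, $N\ge C_0d$ and $\tau^2d^2N\le c_0$. Then for all $t\ge t_0$,*
$$
\bar d\big(\mathrm{Law}\,X(t),\pi^{\otimes N}\big)\le C\tau d+e^{-c(t-t_0)}+Ce^{-cN}.
$$
*Moreover, (1.2) has a unique invariant law on the ensembles with invertible covariance.*

*(b) Suppose that $\Lambda\ge d+\log N$, $N\ge C_0\Lambda$ and $\tau\Lambda\le c_0$. Suppose also that $\|\Sigma_0\|\le1$ and $\max_i\ell^i(0)\le10\Lambda$. Then for all $t\ge t_0$,*
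$$
\bar d\big(\mathrm{Law}\,X(t),\pi^{\otimes N}\big)\le C\tau d+e^{-c(t-t_0)}+C(1+t)e^{-\Lambda}.
$$

A small Gaussian cloud around any initial guess satisfies the initial conditions of (b) with high probability. In case (b) the first term of $t_0$ is at most $C$.

The proof has two parts. A Lyapunov function first brings the ensemble to the location and scale of the posterior. We then compare the dynamics in relative entropy with its linearization. Write
$$
\Phi(X^i)=\Phi(m)+J(m)e^i+r^i,\qquad \rho^2=\langle|r|^2\rangle,\qquad \zeta=\rho^2+\tau^2d\max_i|e^i|^2 ,
$$
so that $|r^i|\le\min(\tau|e^i|^2/2,\,2\kappa|e^i|)$. For unit vectors $\theta$, put
$$
y_\theta=\theta\cdot\Sigma\theta,\qquad p=\Big(\int(\theta\cdot P\theta)^d\,d\theta\Big)^{1/d},\qquad s=\frac{\operatorname{tr}\Sigma}d,\qquad w=d+\operatorname{tr}\Sigma+|\Psi(m)|^2 .
$$
For integers $k\ge d$ we have
$$\int\theta_1^{2k}d\theta=\prod_{j=0}^{k-1}\frac{2j+1}{2j+d}\ge9^{-k}.$$
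In particular, $\|P\|/9\le p\le\|P\|$.

**Lemma 2.2.** *Let Assumption 2.1 hold and $N\ge6d$. The solution of (1.2) is global, $\Sigma$ stays invertible, and*
$$
\mathcal Ly_\theta\le(2+2d/N+2\rho^2-y_\theta)y_\theta,\qquad \Gamma(y_\theta)=8y_\theta^2/N, \tag{2.2}
$$
$$
\mathcal L\log p\le-1+4\kappa^2/p+4\rho^2,\qquad \Gamma(\log p)\le8/N, \tag{2.3}
$$
$$
\mathcal Ls\le3s,\qquad \Gamma(s)\le8s^2/N, \tag{2.4}
$$
$$
\mathcal L|\Psi(m)|^2\le-c|\Psi(m)|^2/p+C(\zeta+1/N)w,\qquad \Gamma(w)\le Cw^2/N, \tag{2.5}
$$
$$
\mathcal L\ell^i=2(1-1/N)(d-\ell^i)-2Ae^i\cdot\tilde r^i,\qquad \Gamma(\ell^i)\le8\ell^i, \tag{2.6}
$$
*where $\tilde r^i=\Phi(X^i)-\bar\Phi-Ae^i$. Under Assumption 2.2 we also have $\mathcal Ls\le3s-2s^2/\kappa^2$.*

**Lemma 2.3.** *In both cases of Theorem 2.1, there are $C_2=C_2(\kappa)$ and a time $t_1$ of the same form as $t_0$ with the following property. Let*
$$
\mathcal O=\big\{\|P\|<C_2,\quad \langle|X|^2\rangle<C_2d,\quad \tau^2d\max_i|X^i|^2<C_2c_0\big\}.
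$$
*If $0\le T\le N$ and $t-T\ge t_1$, then $X$ stays in $\mathcal O$ during $[t-T,t]$, except with probability $\varepsilon_t$. Here $\varepsilon_t\le Ce^{-cN}$ in case (a), and $\varepsilon_t\le C(1+t)e^{-2\Lambda}$ in case (b).*

From now on, $J_0=J(0)$, $\gamma=\mathcal N(0,(J_0^\top J_0)^{-1})$ and $\gamma_N=\gamma^{\otimes N}$. The covariance of $\gamma$ is at most $I$. The Gaussian functional inequalities used below can be found in [BGL14]. The cost of the nonlinearity will be measured by
$$
\mathcal R(X)=\tau^2\langle|X|^4\rangle\big(1+\|\langle XX^\top\rangle\|\big)+\mathrm{Var}_N\,\psi .
$$

**Lemma 2.4.** *Let Assumption 2.1 hold and $N\ge d$. Put*
$$\mathcal G_\eta=\big\{\tau^2d\max_i|X^i|^2\le\eta,\quad \tau^2\langle|X|^4\rangle\le\eta\big\}.$$
*For every $\lambda\ge1$ there is $\eta=\eta(\lambda)>0$ such that every probability measure $\nu$ on $\mathbb R^{dN}$ satisfies*
$$
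\int_{\mathcal G_\eta}\mathcal R\,d\nu\le\frac{\mathrm H(\nu\,|\,\gamma_N)}{\lambda N}+C\delta^2,\qquad \delta^2:=\tau^2d^2+e^{-N/2}.
$$

### 2.1 Proof of Lemma 2.2

The coefficients of (1.2) are locally Lipschitz, because $\Sigma A^\top=\langle e\,\Phi^\top\rangle$. The matrix $Q$ solves a linear equation $dQ=Q\,d\Xi$ with a continuous semimartingale $\Xi$, so its rank is constant. The noise can thus be written as $\sqrt2\,\Sigma^{1/2}dW^i$, with independent $d$-dimensional Brownian motions $W^i$. Itô's formula gives
$$
d\Sigma=\big[2(1+\tfrac dN)\Sigma-2\Sigma A^\top A\Sigma\big]dt+\sqrt{\tfrac2N}\,\Sigma^{1/2}(dZ+dZ^\top)\Sigma^{1/2},
$$
$$
dP=\big[2A^\top A-2(1-\tfrac{d+2}N)P\big]dt-\sqrt{\tfrac2N}\,P^{1/2}(dZ+dZ^\top)P^{1/2},
$$
where $Z$ is a standard $d\times d$ Brownian matrix. This proves (2.4), so $Q$ does not explode. While $Q$ is bounded, the drift of $m$ grows at most linearly. Hence the solution is global.

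The coordinates of $\Sigma^{-1/2}e$ are orthonormal for $\langle\cdot\rangle$. Bessel's inequality therefore gives, however flat the ensemble is,
$$
|(A-J(m))\Sigma^{1/2}|\le\rho,\qquad |\Sigma^{1/2}A^\top\Phi(0)|^2\le\mathrm{Var}_N\psi. \tag{2.7}
$$

*Covariance.* By (2.7), $|A\Sigma\theta|\ge y_\theta-\rho\sqrt{y_\theta}$. Thus $2|A\Sigma\theta|^2\ge y_\theta^2-2\rho^2y_\theta$, which gives (2.2).

Similarly, $z=\theta\cdot P\theta$ satisfies $|A\theta|^2\le2\kappa^2+2\rho^2z$ and $\Gamma(z)=8z^2/N$. Hence
$$
d^{-1}\mathcal Lz^d\le4\kappa^2z^{d-1}+(4\rho^2-2+6d/N)z^d .
$$
Integrating over $\theta$ and using the inequalities of Hölder and Minkowski gives (2.3).

Under Assumption 2.2, applied at $x=m$, we have $\operatorname{tr}\Sigma\le\operatorname{tr}(B^\top A\Sigma)\le\kappa\sqrt d\,|A\Sigma|$. This gives the improved bound on $\mathcal Ls$.

*Mean.* Let $g=J(m)^\top\Psi(m)$. Assumption 2.1 gives $|g|\ge|\Psi(m)|/\kappa$ and $|m|\le\kappa|\Psi(m)|$. Since $|\psi(X^i)-\psi(m)|\le\tau\sqrt d\,(|m|+|e^i|)|e^i|$, we have $\mathrm{Var}_N\psi\le C\zeta w$.

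Write $\bar\Phi=\Psi(m)+\langle r\rangle+\Phi(0)$. By (2.7) and $\rho^2\le4\kappa^2\operatorname{tr}\Sigma$,
$$
|\Sigma^{1/2}(A^\top\bar\Phi-g)|\le\rho|\Psi(m)|+(\kappa\|\Sigma\|^{1/2}+\rho)\rho+\sqrt{\mathrm{Var}_N\psi}\le C\sqrt{\zeta w}.
$$
The mean has drift $-\Sigma A^\top\bar\Phi$ and noise covariance $2\Sigma/N$. Therefore
$$
\mathcal L|\Psi(m)|^2\le-g\cdot\Sigma g+C\zeta w+\frac{2\operatorname{tr}\Sigma}N\big(\kappa^2+\tau|\Psi(m)|\big).
$$
Since $\tau\sqrt{\operatorname{tr}\Sigma}\le\sqrt\zeta$, this is the first bound in (2.5). The second follows from $\Gamma(|\Psi(m)|^2)=8g\cdot\Sigma g/N$ and (2.4).

*Individual particles.* By affine invariance we may take $\Sigma=I$ at the given time. Itô's formula for $e^i\cdot Pe^i$ has four drift terms:

- the drift of $e^i$ gives $-2Ae^i\cdot(\Phi(X^i)-\bar\Phi)+2\frac{d+1}N\ell^i$;
- the quadratic variation of $e^i$ gives $2d(1-\frac1N)$;
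- the drift of $P$ gives $2|Ae^i|^2-2(1-\frac{d+2}N)\ell^i$;
- the covariation of $e^i$ and $P$ gives $-4\frac{d+1}N\ell^i$.

Their sum is the drift in (2.6). The martingale part is $2\sqrt2\sum_j\Pi_{ij}\,e^i\cdot dW^j$, where $\Pi_{ij}=\delta_{ij}-(1+e^i\cdot e^j)/N$. As $\Pi$ is an orthogonal projection, $\Gamma(\ell^i)\le8\ell^i$. ∎

### 2.2 Proof of Lemma 2.3

*Step 1: narrow ensembles stay narrow.* In case (a), put $S=\infty$. In case (b), let $S$ be the first time at which $\|\Sigma\|\ge C_1$ or $\max_i\ell^i\ge C_1\Lambda$, where $C_1$ is a large universal constant. The rest of this step concerns case (b).

Before $S$ we have $\max_i|e^i|^2\le C_1^2\Lambda$, so $\max_i|r^i|+\sqrt\zeta\le Cc_0$. By (2.7), $|Ae^i|\le C\sqrt{\ell^i}$ and $|\tilde r^i|\le Cc_0(1+\sqrt{\ell^i})$. With $k=\lceil\Lambda\rceil$, it follows from (2.2) and (2.6) that
$$
\mathcal Ly_\theta^k\le k(3-y_\theta)y_\theta^k\le k3^{k+1},\qquad
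\mathcal Le^{\ell^i/8}\le\tfrac18(3d-\tfrac12\ell^i)e^{\ell^i/8}\le e^{2d}.
$$
Since $\int y_\theta^k\,d\theta\ge(\|\Sigma\|/9)^k$, optional stopping gives
$$
\mathbb P(S\le t)\le(1+k3^{k+1}t)(9/C_1)^k+N(e^{2\Lambda}+te^{2d})e^{-C_1\Lambda/8}\le(1+t)e^{-2\Lambda}.
$$

*Step 2: a Lyapunov function.* In both cases, $\mathcal L\operatorname{tr}\Sigma\le Cd-\operatorname{tr}\Sigma$ before $S$. Together with (2.5), this gives
$$
\mathcal L\log w\le-\frac c{1+p}+\frac{Cd}w+C\zeta+\frac CN. \tag{2.8}
$$
Put
$$f(s)=d\log(1+s/d),\qquad \varphi=s^2f'(s),\qquad s_1=\max(3\kappa^2,C_1).$$
Then $\varphi\ge\frac12\min(s^2,ds)$. Let $\mathbf 1_*$ be the indicator of $\{f(s)\ge s_1+1\}$. In case (a), $\max_i|e^i|^2\le Nds$, so $\zeta\le c_0s+\min(c_0s^2,4\kappa^2ds)$. Hence in both cases, before $S$,
$$
\zeta\le Cc_0+C\varphi\mathbf 1_* . \tag{2.9}
$$

Fix a convex $C^2$ function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Define
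$$
V=L\,\chi\big(f(s)-s_1\big)+\chi\Big(\log\frac p{8\kappa^2}\Big)+\chi\Big(\log\frac w{w_1d}\Big),
$$
where $L,w_1\ge1$ are chosen below. Let $\chi_1',\chi_2',\chi_3'$ be the values of $\chi'$ at the three arguments.

In case (b) the first term vanishes before $S$. In case (a), wherever $\chi_1'>0$, we have $\mathcal Lf\le-\varphi/\kappa^2$ and $\Gamma(f)\le8\varphi/N$. Take $q=c_3N$. By (2.3), (2.8) and (2.9),
$$
\mathcal LV+\frac q2\Gamma(V)\le-\Big(\frac L{\kappa^2}-Cc_3L^2\Big)\chi_1'\varphi+C\varphi\mathbf 1_*-\frac{\chi_2'}2+\chi_3'\Big(\frac C{w_1}-\frac c{1+p}\Big)+C\Big(c_0+c_3+\frac LN\Big).
$$

Choose $w_1$ so large that the coefficient of $\chi_3'$ is always at most $1/4$, and is at most a negative constant when $p\le8e\kappa^2$. Choose $L$ large and then $c_3$ small, so that the first two terms sum to at most $-\mathbf 1_*$.

If $V>V_1:=L+2$, then at least one of the three arguments exceeds $1$. In each of the three cases, the first four terms sum to at most a negative constant. Taking $c_3$, $c_0$ and $1/C_0$ small, we obtain
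$$
\mathcal Le^{qV}\le-cq\,e^{qV}+Cq\,e^{qV_1}\quad\text{before }S. \tag{2.10}
$$

*Step 3: conclusion.* Put $t_1=V(X(0))/c$, which is bounded by an expression of the form $t_0$. For $u\ge t_1$, (2.10) gives $\mathbb E[e^{qV(X(u))};\,u<S]\le Ce^{qV_1}$. By optional stopping, the probability that $V$ reaches $V_1+1$ during $[t-T,t]$ and before $S$ is at most $C(1+qN)e^{-q}\le Ce^{-cN}$.

On $\{V<V_1+1\}$ we have $\|P\|\le C$ and $\langle|X|^2\rangle\le\kappa^2w\le Cd$. Hence $\max_i|X^i|^2\le CNd$ in case (a). In case (b), $\max_i|X^i|^2\le C\Lambda$ before $S$. In both cases $X\in\mathcal O$. ∎

### 2.3 Proof of Lemma 2.4

Let $\mathcal B=\{x:\tau^2d|x|^2\le\eta\}$, and let $\tilde\psi$ be $\psi$ composed with the projection onto $\mathcal B$. Then $|\nabla\tilde\psi(x)|\le\min(\sqrt\eta,\tau\sqrt d\,|x|)$. Put
$$
F(x)=\tau^2|x|^4\mathbf 1_{\mathcal B}(x)+(\tilde\psi(x)-\mathbb E_\gamma\tilde\psi)^2,\qquad Y=\big(\|\langle XX^\top\rangle\|-10\big)_+ .
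$$
On $\mathcal G_\eta$ we have $\mathcal R\le11\langle F(X)\rangle+\eta Y$.

The Gaussian Poincaré inequality in $L^4$ gives $\mathbb E_\gamma F^2\le C\tau^4d^4$. The first term of $F$ is at most $\eta|x|^2/d$, and $\tilde\psi$ is $\sqrt\eta$-Lipschitz. Hence $\mathbb E_\gamma e^{44\lambda F}\le C$ when $\lambda\eta$ is small. Using $e^x-1\le xe^x$ and the Cauchy–Schwarz inequality,
$$
\log\mathbb E_\gamma e^{22\lambda F}\le C\lambda\tau^2d^2 .
$$

Under $\gamma_N$, the operator norm of $[X^1,\dots,X^N]$ exceeds $2\sqrt N+u$ with probability at most $e^{-u^2/2}$. Thus $\gamma_N(NY>2v)\le e^{-(N+v)/2}$ for $v\ge0$. If $\lambda\eta\le1/16$, this gives $\log\mathbb E_{\gamma_N}e^{2\lambda\eta NY}\le e^{-N/2}$.

By the Cauchy–Schwarz inequality,
$$\log\mathbb E_{\gamma_N}\exp(\lambda N\mathcal R\mathbf 1_{\mathcal G_\eta})\le C\lambda N\delta^2.$$
The lemma follows from the entropy inequality $\int G\,d\nu\le\mathrm H(\nu\,|\,\gamma_N)+\log\int e^G\,d\gamma_N$. ∎

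### 2.4 Proof of Theorem 2.1

*Step 1: the posterior.* This step follows the log-Sobolev approach to the Laplace approximation in [KGB22]. Since $U-U(0)=\frac12|\Psi|^2+\psi-\psi(0)$ and $\tau\sqrt d$ is small,
$$|x|^2/(4\kappa^2)\le U(x)-U(0)\le\kappa^2|x|^2.$$
Hence $\mathbb E_\pi e^{|x|^2/(8\kappa^2)}\le C^d$, and so $\mathbb E_\pi|x|^4\le Cd^2$. Moreover,
$$|\nabla U(x)-J_0^\top J_0x|\le\tau\sqrt d\,|x|+2\kappa\tau|x|^2.$$
The log-Sobolev inequality for $\gamma$ gives $\mathrm H(\pi\,|\,\gamma)\le C\tau^2d^2$. By (2.1),
$$
\bar d(\pi^{\otimes N},\gamma_N)\le C\tau d. \tag{2.11}
$$

*Step 2: the generator.* Write $\Phi(x)=\Phi(0)+J_0x+r_0(x)$, so that $|r_0(x)|\le\tau|x|^2/2$. Put $E=\Sigma^{1/2}(A-J_0)^\top$. As in (2.7), and because $J_0^\top\Phi(0)=0$,
$$
|E|^2\le\langle|r_0(X)|^2\rangle,\qquad |E\Phi(0)|^2\le\mathrm{Var}_N\psi. \tag{2.12}
$$
Since $\operatorname{div}_i\Sigma=\frac{d+1}Ne^i$, the generator takes the form
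$$
\mathcal LF=\gamma_N^{-1}\sum_i\operatorname{div}_i(\gamma_N\Sigma\nabla_iF)-\sum_i\Sigma^{1/2}b^i\cdot\nabla_iF,
$$
where
$$
b^i=\Sigma^{1/2}J_0^\top r_0(X^i)+E\big(\Phi(0)+J_0X^i+r_0(X^i)\big).
$$
We have $\mathcal O\subset\mathcal G_\eta$ with $\eta=C_2^2c_0\le1$. Also $\|\Sigma\|\le\|\langle XX^\top\rangle\|$ and $\langle|EJ_0X|^2\rangle\le\kappa^2|E|^2\|\langle XX^\top\rangle\|$. Thus (2.12) gives $\langle|b|^2\rangle\le C\mathcal R$ on $\mathcal O$.

*Step 3: entropy of the killed process.* Let $T=\min(t-t_1,N)$. Enlarging the constant in $t_0$, we may assume $T\ge1$. Restart the clock at time $t-T$, and kill the process as soon as it is outside $\mathcal O$. Let $u$ be the density of the killed process with respect to $\gamma_N$, and let $a=\int u\,d\gamma_N$ be its mass. Then $a$ is non-increasing and $a(T)\ge1-\varepsilon_t$.

The set $\mathcal O$ is bounded, and on it $\mathcal L$ is uniformly elliptic with bounded coefficients. At positive times, $u$ is therefore a bounded weak solution of the forward equation in $H_0^1(\mathcal O)$. We extend it by zero. To avoid boundary terms we work with $1+u$. Put
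$$
\nu=\frac{1+u}{1+a}\gamma_N,\qquad \mathcal H=(1+a)\mathrm H(\nu\,|\,\gamma_N),\qquad \mathcal I=\int\frac{|\nabla u|^2}{1+u}d\gamma_N,
$$
$$
\mathcal E=\int\big[(1+u)\log(1+u)-u\big]d\gamma_N=\mathcal H+(1+a)\log(1+a)-a .
$$
The log-Sobolev inequality reads $\mathcal H\le\mathcal I/2$. Testing the forward equation with $\log(1+u)$ and using Young's inequality, we obtain
$$
\mathcal E'=-\sum_i\int\frac{|\Sigma^{1/2}\nabla_iu|^2+u\,b^i\cdot\Sigma^{1/2}\nabla_iu}{1+u}\,d\gamma_N
\le-\frac{\mathcal I}{2C_2}+CN\int\mathcal Ru\,d\gamma_N .
$$
By Lemma 2.4, the last term is at most $C\mathcal H/\lambda+CN\delta^2$. Choose $\lambda$ large and then $c_0$ small. This gives
$$
\mathcal E'\le-c\,\mathcal I+CN\delta^2. \tag{2.13}
$$

Next we bound $\mathcal H(1)$, whatever the law at the restart. The second moment of $\nu$ is at most $CNd$. Stam's inequality states that a density on $\mathbb R^n$ with differential entropy $h$ has Fisher information at least $2\pi e\,n\,e^{-2h/n}$. Applied with $n=Nd$, it gives
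$$\mathcal I\ge cNd\,e^{\mathcal H/(Nd)}-CNd.$$
Since $|\mathcal E-\mathcal H|\le1$, (2.13) implies $\mathcal E'\le-c\,\mathcal E^2/(Nd)$ whenever $\mathcal E\ge CNd$. Hence $\mathcal H(1)\le CNd$.

Finally, (2.13) gives $d\mathcal H\le(-c\mathcal H+CN\delta^2)\,dt+|da|$. Consequently,
$$
\mathcal H(T)\le CNd\,e^{-cT}+CN\delta^2+\varepsilon_t .
$$

*Step 4: conclusion.* The measure $\frac12(\mathrm{Law}\,X(t)+\gamma_N)$ is within total variation distance $\varepsilon_t$ of $\nu(T)$. Since $\bar d$ comes from a norm, (2.1) gives
$$
\bar d(\mathrm{Law}\,X(t),\gamma_N)\le C\big(\sqrt d\,e^{-cT}+\delta+\sqrt{\varepsilon_t}\big).
$$
Combine this with (2.11), and absorb the factor $C\sqrt d$ into $t_0$ or into $e^{-cN}$. This proves both estimates.

In case (a), the sublevel sets of $V$ are compact in the set of non-degenerate ensembles. This set is connected because $N\ge d+2$, and $\mathcal L$ is elliptic on it. Existence and uniqueness of the invariant law follow from (2.10) and the Foster–Lyapunov criterion [MT93]. ∎

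## 3 Time discretization analysis

Apart from terms of order $d/N$, the drift of $P$ in Section 2.1 is $2(A^\top A-P)$. To obtain a scheme that tolerates large steps, we replace $\Sigma$ by its relaxed value $(A^\top A)^{-1}$. With $A^+$ denoting the pseudo-inverse, the scheme is
$$
X^i_{k+1}=X^i_k-hA_k^+\big(\Phi(X_k^i)-(1-\vartheta_k)\bar\Phi_k\big)+\sqrt{2h-h^2}\,A_k^+\xi_k^i, \tag{3.1}
$$
$$
\vartheta_k=\min\big(1,\ (\tau|A_kA_k^+\bar\Phi_k|)^{-1}\big).
$$
Here the $\xi_k^i$ are independent standard Gaussian vectors in $\mathbb R^K$. The scheme is affine invariant, and each step evaluates $\Phi$ once per particle.

For $\vartheta_k=1$, and up to the normalization of the noise, (3.1) is the iterative ensemble Kalman filter with statistical linearization of [CCS21]. The factor $\vartheta_k$ tames the motion of the mean, in the spirit of [HJK12, RS25].

**Theorem 3.1.** *Let Assumption 2.1 hold, and fix $h\in(0,h_0]$ with $h_0=h_0(\kappa)$. The constants below depend only on $\kappa$ and $h$. Let $\Lambda\ge d+\log N$, $N\ge C_0\Lambda$ and $\tau\Lambda\le c_0$. Suppose that $\Sigma_0$ is invertible and*
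$$
\max_i|e_0^i|^2\le\Lambda\min\big(1,\|\Sigma_0^{-1}\|^{-1/2}\big). \tag{3.2}
$$
*Then for all $k\ge k_0:=C\big(\tau|m_0|+\log(1+\Lambda+|m_0|)\big)$,*
$$
\bar d(\mathrm{Law}\,X_k,\pi^{\otimes N})\le C\tau d+e^{-c(k-k_0)}+Cke^{-\Lambda}.
$$

Any non-degenerate ensemble satisfies (3.2) after being shrunk sufficiently towards its mean. In the setting of Remark 2.1, $\tau|m_0|=M|u_0-u_*|$, where $u_0$ is the initial guess. The number of steps therefore grows only logarithmically in $\Lambda$ and $1/\sigma$.

**Lemma 3.2.** *Under the hypotheses of Theorem 3.1, there is $k_1\le C(\tau|m_0|+\log(2+|m_0|))$ with the following property. With probability at least $1-Cke^{-\Lambda}$, all of $X_{k_1},\dots,X_k$ lie in*
$$\mathcal O'=\big\{\max_i|X^i|^2\le C\Lambda,\quad \|P\|\le C\big\}.$$

*Proof.* Let $\eta=\eta(\kappa)\le1/8$ be small, and let $D=D(h)$ be large. We show by induction that
$$
\max_i|e^i|\le D\sqrt\Lambda,\qquad \tau\|P\|^{1/2}\max_i|e^i|^2\le\eta. \tag{3.3}
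$$
This holds initially by (3.2). Suppose that it holds at some step, and mark the next step by a prime. By (2.7), $\|A-J(m)\|\le\eta$. So the singular values of $A$ lie in $[1/2,2\kappa]$, and the noise covariance in (3.1) lies between $hI/(4\kappa^2)$ and $8hI$.

*The spread.* Except with probability $e^{-\Lambda}$, all noise vectors have norm at most $C\sqrt\Lambda$, with $C$ universal. For small $c_0$ we have $|\tilde r^i|\le2\eta D\sqrt\Lambda$. The deterministic part of the new deviation is $(1-h)e^i-hA^+\tilde r^i$. Hence the new deviations have norm at most
$$(1-h/2)D\sqrt\Lambda+2C\sqrt\Lambda\le D\sqrt\Lambda.$$

To bound $P'$, condition on the past and change coordinates so that the noise is standard. For a unit vector $\theta$, the quantity $N/(\theta\cdot P'\theta)$ is a squared distance in $\mathbb R^N$. It is the distance from the vector of new $\theta$-coordinates to the span of $(1,\dots,1)$ and the $d-1$ vectors of coordinates orthogonal to $\theta$. It therefore stochastically dominates a $\chi^2_{N-d}$ variable.

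A union bound over a $1/4$-net of size $9^d$ gives $\|P'\|\le4$, except with probability $e^{-\Lambda}$. In the original coordinates, $\|P'\|\le16\kappa^2/h$. For small $c_0$, this restores (3.3).

*The mean.* In this paragraph the constants depend only on $\kappa$. Put
$$\alpha=|\Psi(m)|,\qquad g=J(m)^\top\Psi(m),\qquad v=A^+\bar\Phi.$$
Apply Bessel's inequality to the Taylor remainder of $\psi$ at $m$. With (3.3), this gives $|A^\top\Phi(0)-\nabla\psi(m)|\le\eta\sqrt d$. For small $c_0$, it follows that
$$|A^\top\bar\Phi-g|\le C\eta(\alpha+\sqrt\Lambda).$$
Thus $|v|\le C(\alpha+\sqrt\Lambda)$, and $g\cdot v\ge c\alpha^2$ when $\alpha\ge\sqrt\Lambda$. Taming ensures that $\tau\vartheta|v|\le2$. For $\alpha\ge\sqrt\Lambda$, Taylor's formula gives
$$
|\Psi(m-h\vartheta v)|\le|\Psi(m)-h\vartheta J(m)v|+h^2\vartheta|v|\le\alpha-ch\vartheta\alpha+Ch^2\vartheta\alpha .
$$
Take $h_0$ small and add the noise. For every value of $\alpha$ we obtain
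$$
\alpha'\le\alpha-ch\min(\alpha,1/\tau)+C\sqrt\Lambda .
$$
Since $1/\tau\ge\Lambda/c_0$, after $k_1$ steps $\alpha$ is and remains at most $C\sqrt\Lambda/h$. As $|m|\le\kappa\alpha$, the lemma follows. ∎

### 3.1 Proof of Theorem 3.1

Let $\mathsf K_0$ be the Markov kernel that moves the particles independently by
$$x\mapsto(1-h)x+\sqrt{2h-h^2}\,\xi,\qquad \xi\sim\gamma.$$
Let $\mathsf K$ equal the kernel of (3.1) on $\mathcal O'$, and equal $\mathsf K_0$ elsewhere. By Lemma 3.2, it suffices to study the $\mathsf K$-chain started in $\mathcal O'$ at step $k_1$.

On $\mathcal O'$, (2.12) gives $|A-J_0|^2\le C\tau^2\langle|X|^4\rangle\le Cc_0^2$ and $|A^\top\Phi(0)|^2\le C\,\mathrm{Var}_N\psi$. In particular $|A^+\bar\Phi|\le C\sqrt\Lambda$, so $\vartheta=1$. For particle $i$, the means of the two kernels differ by
$$
hA^+\big(\Phi(0)+r_0(X^i)-(A-J_0)X^i\big).
$$
Their covariances have eigenvalues in $[c,C]$ and differ by at most $C|A-J_0|$ in Frobenius norm. The formula for the relative entropy of two Gaussians gives
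$$
\mathrm H\big(\mathsf K(X,\cdot)\,|\,\mathsf K_0(X,\cdot)\big)\le CN\,\mathcal R(X)\mathbf 1_{\mathcal O'}(X). \tag{3.4}
$$

Let $F$ be bounded with $\int e^Fd\gamma_N=1$, and put $q=1+(1-h)^{-2}$. Nelson's hypercontractivity theorem gives $\|\mathsf K_0e^{F/2}\|_{L^q(\gamma_N)}\le1$. Applying the entropy inequality twice, and using (3.4), we get for any law $\nu$
$$
\int\mathsf KF\,d\nu\le CN\int_{\mathcal O'}\mathcal R\,d\nu+2\int\log\mathsf K_0e^{F/2}\,d\nu
\le CN\int_{\mathcal O'}\mathcal R\,d\nu+\frac2q\mathrm H(\nu\,|\,\gamma_N).
$$
Here $2/q\le1-h/2$, and $\mathcal O'\subset\mathcal G_\eta$ with $\eta=Cc_0^2$. Take the supremum over $F$ and apply Lemma 2.4 with $\lambda$ large. This yields
$$
\mathrm H(\nu\mathsf K\,|\,\gamma_N)\le(1-h/4)\,\mathrm H(\nu\,|\,\gamma_N)+CN\delta^2 .
$$
One step from any point of $\mathcal O'$ produces a Gaussian law with relative entropy at most $CN\Lambda$. Iterating the last inequality and using (2.1) and (2.11) proves the theorem. ∎

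## 4 Optimality among derivative-free methods

One might hope that another way of sharing evaluations between particles would remain accurate when $\tau d$ is large. The next theorem rules this out, even with exact evaluations and unlimited computation.

**Theorem 4.1.** *There is a universal $c>0$ with the following property. Consider a randomized algorithm that evaluates $\Phi$ at no more than $n$ adaptively chosen points and returns $X=(X^1,\dots,X^N)$. Suppose that $\bar d(\mathrm{Law}\,X,\pi^{\otimes N})\le1/4$ for every smooth $\Phi:\mathbb R^d\to\mathbb R^d$ that satisfies Assumptions 2.1 and 2.2 with $\kappa=2$ and the given $\tau$. Then*
$$
n+N\ge cN\,\frac{\min(\tau^2d^2,\,d)}{\log^6(2Nd)} .
$$

Take $N$ polynomial in $d$ with $N\ge Cd$, and let $d$ be large. If $\tau d$ is a small constant and $\tau|m_0|=O(1)$, then (3.1) achieves accuracy $1/4$ with $O(\log d)$ evaluations per particle. If $\tau d\ge d^{\epsilon}$ for a fixed $\epsilon>0$, every algorithm needs polynomially many evaluations per particle. At $\tau=d^{-1/2}$ it needs, up to logarithms, as many as a finite-difference Jacobian for each sample.

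Query lower bounds for sampling with gradients appear in [CDL+24, ZS26], and the latter also uses polynomials of high degree. Our hard instances are built from the spherical $p$-spin Hamiltonian. A posterior sample sits where this Gaussian field is unusually low, whereas each evaluation reveals only one Gaussian coordinate of the field.

### 4.1 Proof of Theorem 4.1

All constants in this proof are universal. Put
$$p=\lceil4\log_2(2Nd)\rceil,\qquad a=c_1\min(\tau d,\sqrt d)/p^3,$$
with $c_1$ small. We must show that $n+N\ge cNa^2$. We may assume that $a$ exceeds a large constant, and then so does $d/p^6$.

*Step 1: the instances.* Let $T\in(\mathbb R^d)^{\otimes p}$ have independent standard Gaussian entries, and put $S(\theta)=T\cdot\theta^{\otimes p}$ on the unit sphere. Fix a smooth function $\chi$ with values in $[0,1]$, supported in $[1/2,2]$ and equal to $1$ on $[3/4,3/2]$. Define
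$$
\Phi(x)=x\Big(1+\frac ad\,\chi\Big(\frac{|x|}{\sqrt d}\Big)S\Big(\frac x{|x|}\Big)\Big).
$$

By the Sudakov–Fernique inequality, the norm of $T$ as a multilinear form has expectation at most $p\sqrt d$. With probability at least $0.99$, it is at most $100p\sqrt d$. On this event the derivatives of $S$ of order $j\le2$ are bounded by $Cp^{j+1}\sqrt d$. For small $c_1$, this gives
$$
\frac{a|S|}d\le\frac1{100},\qquad \|D\Phi-I\|\le\frac{Cap^2}{\sqrt d}\le\frac1{10},\qquad \|D^2\Phi\|\le\frac{Cap^3}d\le\frac\tau2 .
$$
After the fixed rescaling $x\mapsto1.2x$, both assumptions hold with $\kappa=2$ and $B=I$.

*Step 2: where posterior samples lie.* Under $\pi$, the direction $\theta=x/|x|$ has density proportional to
$$
Z(\theta)=\mathbb E\exp\Big(\frac{r^2}2\Big[1-\big(1+\tfrac ad\chi(r/\sqrt d)S(\theta)\big)^2\Big]\Big),\qquad r^2\sim\chi^2_d .
$$
This function has three properties:

- $1.01^{-d}\le Z\le0.99^{-d}$ everywhere;
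- $Z\le(1-a^2/(32d))^{-d}\le e^{a^2/16}$ where $S\ge-a/32$;
- $Z\ge\frac12e^{-aS/2}$ where $S\le0$, as is seen by restricting to $r/\sqrt d\in[3/4,3/2]$.

Let $W=\int e^{-aS/2}d\theta$, so that $\mathbb EW=e^{a^2/8}$. For a fixed unit vector $\theta'$, the set $\{|\theta\cdot\theta'|>1/2\}$ has measure at most $2e^{-d/8}$. Hence
$$
\frac{\mathbb EW^2}{(\mathbb EW)^2}=\iint e^{a^2(\theta\cdot\theta')^p/4}\,d\theta\,d\theta'\le e^{a^22^{-p}}+2e^{a^2/4-d/8}\le1.01 .
$$
By Chebyshev's inequality, $W\ge\frac12e^{a^2/8}$ with probability at least $0.96$. Call $T$ *good* if this event and the event of Step 1 both hold. Then $T$ is good with probability at least $0.95$.

For good $T$ we have $\int Z\,d\theta\ge(W-1)/2$. Since $a$ is large,
$$
\pi\big(S(x/|x|)\ge-a/32\big)\le1/8. \tag{4.1}
$$
The density of the direction is at most $e^{d/40}$. So the directions of $N$ independent samples satisfy $|\theta^i\cdot\theta^j|\le1/2$ for all $i\ne j$, except with probability at most $N^2e^{-d/10}\le1/8$.

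*Step 3: counting.* Let $\mathcal V$ be the span of the tensors $\theta^{\otimes p}$, where $\theta$ runs over the directions of the non-zero queries and outputs. Let $T_{\mathcal V}$ be the orthogonal projection of $T$ onto $\mathcal V$.

The answer to a query is determined by the single number $T\cdot\theta^{\otimes p}$. Orthonormalize these tensors in the order in which they appear. Conditionally on the algorithm's randomness and on the coordinates revealed so far, each new coordinate of $T$ is standard Gaussian. Therefore
$$
\mathbb E|T_{\mathcal V}|^2\le n+N. \tag{4.2}
$$

Now fix a good $T$. Couple the output with $Y\sim\pi^{\otimes N}$ so that the expected fraction of mismatches is at most $1/4$, and let $\theta^i$ be the direction of $Y^i$. If $|\theta^i\cdot\theta^j|\le1/2$ for all $i\ne j$, put
$$\mathcal J=\{i:X^i=Y^i,\ S(\theta^i)<-a/32\}.$$
Otherwise put $\mathcal J=\emptyset$. By Step 2, $\mathbb E[\,|\mathcal J|\mid T]\ge N/2$.

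The tensor $v=\sum_{i\in\mathcal J}(\theta^i)^{\otimes p}$ lies in $\mathcal V$ and satisfies
$$|v|^2\le|\mathcal J|(1+N2^{-p})\le2|\mathcal J|,\qquad |T\cdot v|\ge a|\mathcal J|/32.$$
Hence $|T_{\mathcal V}|^2\ge a^2|\mathcal J|/2048$. Taking expectations and comparing with (4.2) gives $n+N\ge cNa^2$. ∎
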